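# Electron-deuteron deep-inelastic scattering with spectator tagging: Cancellation of final-state interactions in Fourier sum rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the determination of the free neutron structure function from deep-inelastic scattering on the deuteron with a detected spectator proton. The established method removes final-state interactions (FSI) by extrapolating the recoil momentum distribution to the neutron pole. We show that they can instead be removed by a weighted integral over physical momenta, which selects a large proton-neutron separation transverse to the virtual photon. For rescattering of a slow baryon on the spectator, the remaining error is smaller than any power of the deuteron binding momentum $a$. This holds in relativistic kinematics and to all orders in the rescattering, including inelastic, off-shell, and spin-dependent amplitudes. With a pole-dominated wave function and finitely many partial waves, the FSI error falls exponentially with the separation at the physical value of $a$, for $x\geq0.38$. In the eikonal limit it vanishes identically beyond a finite separation, and is $O(a^4\ln^2a)$ when pions are included. In the same limit, the usual polynomial extrapolation underestimates the structure function at order $a^2$, whatever the degree of the fit.

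## I. INTRODUCTION

The flavor decomposition of the nucleon's quark densities requires the structure functions of the neutron, which can be measured only on nuclei. Deep-inelastic scattering (DIS) on the deuteron with detection of a slow proton, $e+d\to e'+p+X$, gives particularly direct access to them, because the proton identifies the struck nucleon and records its motion. Such measurements have been made at Jefferson Lab [1] and are planned at the Electron-Ion Collider (EIC) [2]. Their interpretation is complicated by final-state interactions (FSI) between the proton and the DIS products.

The standard remedy goes back to Chew and Low [3]. The tagged cross section has a pole at the unphysical recoil momentum $\mathbf p^2=-a^2$, where $a=45.6$ MeV is the deuteron binding momentum. Sargsian and Strikman [4] showed that rescattering does not affect the leading singularity, and proposed to reach it with a polynomial fit. Strikman and Weiss [5] developed a picture of FSI at $0.1<x<0.5$, in which the spectator is hit by a slow nucleon from the fragmentation of the neutron. With elastic on-shell rescattering they found distortions of about 50% at recoil momenta near 200 MeV, which decrease toward the pole. Pole extrapolation has been applied to data [6], extended to polarized scattering [7], and simulated for the EIC [2]. Eikonal calculations of FSI can be found in Refs. [8, 9]. A recent general treatment of the polarized process [10] uses the impulse approximation (IA) and refers to the pole for the elimination of FSI.

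These results fix the cross section at the pole, but they do not bound the error made in reaching it from physical data. That error has been estimated in specific models.

In this article we derive a sum rule that involves only physical recoil momenta and in which the FSI cancel. For the mechanism of Ref. [5] its error is smaller than any power of $a/\Lambda$, where $\Lambda$ stands for the hadronic scales. The derivation does not require the rescattering to be elastic or on-shell, and makes no assumption about its energy dependence. We also show that extrapolation in the usual kinematics leaves an error of order $a^2$. The sum rule therefore improves on it parametrically.

The mechanism is geometric. Conservation of light-front momentum forces the baryon produced on the neutron to move forward, so it misses a spectator located far to the side. A three-dimensional Fourier transform of the recoil distribution, taken with a suitable weight, selects such configurations.

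Several ingredients are known. The interpretation of the pole as a configuration of infinite size appears in Refs. [7, 10], and eikonal rescattering integrals were evaluated in closed form in Ref. [11]. Bessel weights are used in semi-inclusive DIS [12], and exponential weights in QCD sum rules [13]. Our main estimate is a non-stationary phase argument [14], related to the existence of invisible directions in limited-angle tomography [15]. To our knowledge, the resulting cancellation in tagged DIS has not been noticed before.

Section II states the kinematics and the dynamical assumptions. Section III derives the sum rule in relativistic kinematics. Section IV treats the eikonal limit and pions, and Sec. V computes the error of on-shell extrapolation. Experimental aspects are discussed in Sec. VI and conclusions are drawn in Sec. VII. The Appendix contains the estimates for exponential weights. As in Ref. [5], we neglect Coulomb rescattering and do not consider $x\ll0.1$.

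## II. TAGGED DIS AMPLITUDES

### A. Kinematic variables

We work in the DIS limit and in the deuteron rest frame, and suppress the argument $Q^2$. Components along and transverse to the photon momentum are labeled $\parallel$ and $T$. The proton has momentum $\mathbf p$, energy $E$, and light-front momentum $p^+=E-p_\parallel$. With $M$ and $M_d$ the nucleon and deuteron masses and $x$ the Bjorken variable per nucleon, we define

$$
\alpha=\frac{2p^+}{M_d},\qquad \tilde x=\frac{x}{2-\alpha},\qquad a^2=M^2-\frac{M_d^2}{4},
\tag{2.1}
$$

$$
t'=(p_d-p)^2-M^2=M_d^2-2M_dE=-\frac{4M_d\,(\mathbf p^2+a^2)}{2E+M_d}.
\tag{2.2}
$$

We normalize the tagged structure function $F_{2d}(x,\mathbf p)$ to the phase space element $d^3p/E$. In the IA one has [5]

$$
F_{2d}=S_d\,F_{2n}(\tilde x),\qquad S_d=\frac{R}{t'^2}+O(1/t'),\qquad R=2M_d\Gamma^2(2-\alpha).
\tag{2.3}
$$

Here $\Gamma^2$ is the coefficient of the double pole $(\mathbf k^2+a^2)^{-2}$ in the nonrelativistic momentum density of the deuteron. It is proportional to $a$ for weak binding; the two-pole wave function of Ref. [5] gives $\Gamma^2\approx1.7\,a/\pi^2$.

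We describe a bin in $\tilde x$ by a smooth function $f$ with unit integral and compact support in $0<\tilde x<1$, and set

$$
G(\mathbf p)=\int d\tilde x\,f(\tilde x)\,\frac{t'^2}{R}\,F_{2d}\big(\tilde x(2-\alpha),\mathbf p\big),\qquad
\bar F_{2n}=\int d\tilde x\,f(\tilde x)F_{2n}(\tilde x).
\tag{2.4}
$$

$G$ is the measured function that is conventionally extrapolated to $t'=0$.

### B. IA and FSI amplitudes

The structure function is a sum of squared current matrix elements over photon polarizations, spins, and unobserved hadrons. We collect these matrix elements in a state vector $A_x$, such that for any function $w$ of the spectator momentum

$$
\int\frac{d^3p}{E}\,w(\mathbf p)\,F_{2d}(x,\mathbf p)=\langle A_x|w|A_x\rangle .
\tag{2.5}
$$

In light-front quantum mechanics [5, 16],

$$
A_x=\Phi+\Delta,\qquad \Delta=(\Omega^\dagger-1)\Phi ,
\tag{2.6}
$$

where $\Phi$ is the IA amplitude and $\Omega$ is the Møller operator of the rescattering, with incoming-wave boundary conditions. The operator $\Omega^\dagger$ contains all orders of the interaction and all open channels. Unitarity gives $\|\Omega^\dagger\|\leq1$, and hence $\|\Delta\|\leq2\|\Phi\|$. The norm $\|\Phi\|^2$ is the IA structure function integrated over the recoil momentum, which stays bounded as $a\to0$.

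We make three assumptions.

(a) *Slow-baryon rescattering.* In each final state at most one hadron, a baryon, interacts with the spectator. This is the picture of Ref. [5]. We call the pair, or the products of its collision, the interacting system. Its total 4-momentum $P$ satisfies $P^0\leq E_{\max}$ wherever $\Delta\neq0$.

(b) *Finite range.* Let $\mathbf J$ be the angular momentum of the interacting system in its rest frame, and define

$$
\|V\|_N=\|(1+\mathbf J^2)^{N/2}V\| .
\tag{2.7}
$$

We assume that $\|\Delta\|_N$ is finite for every $N$. If the interaction is rotationally invariant and acts in the partial waves $J\leq J_{\max}$, this follows from unitarity, with $\|\Delta\|_N\leq2(1+J_{\max})^N\|\Phi\|$. It also holds for the Gaussian on-shell amplitude of Ref. [5].

(c) *Smooth vertices.* The amplitude $t'\Phi/\Gamma$, which is the product of the deuteron vertex and the neutron current, is smooth at low recoil momenta. That is, its norms (2.7) are finite once it is restricted to $P^0\leq E_{\max}$ and multiplied by a smooth cutoff in $\mathbf p$. In the same region

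$$
G_{\rm IA}(\mathbf p)=\bar F_{2n}+t'\,G_1(\mathbf p),
\tag{2.8}
$$

with $G_1$ smooth. The function $G_1$ is otherwise arbitrary. It contains the short-distance part of the wave function and off-shell modifications of the neutron.

When we expand in $a$, the bounds in (b) and (c) are taken to be uniform in $a$ and over the bin. This expresses the hierarchy used in Ref. [5], that the deuteron is large compared with all hadronic lengths.

### C. Velocity of the interacting system

The final state has total plus momentum $(1-x/2)M_d$, and the other hadrons carry a non-negative part of it. Thus $P^+\leq(1-x/2)M_d$. The interacting system has baryon number two, so $\sqrt{P^2}\geq2M>M_d$. Its 4-velocity $u=u^0(1,\mathbf v)$ therefore obeys

$$
u^+=u^0(1-v_\parallel)<1-\frac x2,\qquad\text{and hence}\qquad v_\parallel>\frac x2 .
\tag{2.9}
$$

This bound is independent of the dynamics.

## III. FOURIER SUM RULE

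### A. Weighted structure function

Let $\chi(\mathbf p)$ be a smooth window function that equals unity near $\mathbf p=0$ and has compact support in the region where (c) applies. We choose it such that the spectator velocity $\mathbf v_p=\mathbf p/E$ satisfies

$$
v_{p\parallel}\leq\frac x2-\delta
\tag{3.1}
$$

throughout the window and the bin, for some $\delta>0$. Only forward momenta are restricted by this condition. For a vector $\mathbf r$ of length $r$ we define

$$
\hat F(\mathbf r)=\frac{r\,e^{ar}}{2\pi^2}\int d^3p\;\chi(\mathbf p)\,\cos(\mathbf p\cdot\mathbf r)\,\frac{G(\mathbf p)}{\mathbf p^2+a^2}.
\tag{3.2}
$$

For transverse $\mathbf r$ and azimuthally averaged data, the cosine becomes the Bessel function $J_0(p_Tr)$.

Our main result is that, under assumptions (a)–(c), for every $N$,

$$
\big|\hat F(\mathbf r)-\bar F_{2n}\big|\;\leq\;C_N\,\frac{e^{ar}}{ar}\,\frac{1}{(\Lambda r)^N}\qquad(\Lambda r\geq1),
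\tag{3.3}
$$

provided that $\mathbf r$ lies within an angle $\delta/4$ of the transverse plane. The constants $C_N$ do not depend on $a$ or $\mathbf r$. The scale $\Lambda$ is set by the window, the range of the interaction, the vertices, and $M\delta$.

### B. Cancellation of FSI

Consider first the IA term, Eq. (2.8). Its constant part gives $\bar F_{2n}$ through

$$
\int d^3p\,\frac{e^{i\mathbf p\cdot\mathbf r}}{\mathbf p^2+a^2}=2\pi^2\,\frac{e^{-ar}}{r}.
\tag{3.4}
$$

The remainder consists of the Fourier transforms of $(1-\chi)/(\mathbf p^2+a^2)$ and $\chi\,t'G_1/(\mathbf p^2+a^2)$. Both functions are smooth, by Eq. (2.2), and their derivatives of order two and higher are integrable uniformly in $a$. Their transforms are therefore $O(r^{-N})$ for every $N$.

For the FSI terms we change the integration variable from $\tilde x$ to $x$ and use Eq. (2.5):

$$
\int d^3p\,\chi\,e^{i\mathbf p\cdot\mathbf r}\frac{G}{\mathbf p^2+a^2}
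=\frac1{\Gamma^2}\int dx\,\langle A_x|\,t'\,b\,e^{i\mathbf p\cdot\mathbf r}|A_x\rangle,
\qquad
b=-\frac{2E\,\chi\,f\big(x/(2-\alpha)\big)}{(2-\alpha)^2(2E+M_d)} .
\tag{3.5}
$$

The function $b$ is smooth. The part of the matrix element that involves FSI is

$$
\langle t'\Phi|\,b\,e^{i\mathbf p\cdot\mathbf r}|\Delta\rangle
+\langle\Delta|\,b\,e^{i\mathbf p\cdot\mathbf r}|t'\Phi\rangle
+\langle\Delta|\,t'b\,e^{i\mathbf p\cdot\mathbf r}|\Delta\rangle .
\tag{3.6}
$$

The weight in Eq. (3.2) has left exactly one factor $t'$, which cancels the pole of $\Phi$ in the interference terms. All vectors in Eq. (3.6) thus have finite norms (2.7) on the support of $b$. They may depend on the invariant mass of the interacting system in an arbitrarily singular way, so we integrate by parts only in the angles.

Let $\mathbf k$ be the spectator momentum in the rest frame of $P$, and let $\mathbf L=\mathbf k\times\nabla_k$ at fixed $P$. For any function $w(p,P)$ one has $[J_i,w]=-iL_iw$, and therefore

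$$
\langle V_1|L_iw|V_2\rangle=i\langle J_iV_1|w|V_2\rangle-i\langle V_1|w|J_iV_2\rangle .
\tag{3.7}
$$

This holds for any spins and any number of particles in the interacting system.

Next we show that the phase $\mathbf p\cdot\mathbf r$ is not stationary under these rotations. Introduce the 4-vectors $\rho=(0,\mathbf r)$ and $\omega^\mu=\epsilon^{\mu\nu\kappa\lambda}u_\nu p_\kappa\rho_\lambda$. Evaluating $\omega$ in the rest frame of $P$ gives $|\mathbf L(\mathbf p\cdot\mathbf r)|^2=-\omega^2$. In the deuteron rest frame, $\boldsymbol\omega=\pm u^0E\,(\mathbf v-\mathbf v_p)\times\mathbf r$, and $\omega\cdot p=0$ gives $\omega^0=\mathbf v_p\cdot\boldsymbol\omega$. Hence

$$
|\mathbf L(\mathbf p\cdot\mathbf r)|^2\;\geq\;(1-\mathbf v_p^2)\,\boldsymbol\omega^2\;\geq\;M^2\,|(\mathbf v-\mathbf v_p)\times\mathbf r|^2 .
\tag{3.8}
$$

Equations (2.9) and (3.1) imply $v_\parallel-v_{p\parallel}\geq\delta$. For transverse $\mathbf r$ the cross product is then at least $\delta r$. Since $|\mathbf v-\mathbf v_p|<2$, it is still at least $\delta r/2$ within an angle $\delta/4$ of the transverse plane.

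It follows that the functions $c_i=L_i(\mathbf p\cdot\hat{\mathbf r})/|\mathbf L(\mathbf p\cdot\hat{\mathbf r})|^2$ are smooth, with bounded derivatives, on the compact region of $p$ and $u$ that contributes. They satisfy

$$
b\,e^{i\mathbf p\cdot\mathbf r}=\frac1{ir}\sum_i\Big[L_i\big(c_i\,b\,e^{i\mathbf p\cdot\mathbf r}\big)-\big(L_i(c_ib)\big)\,e^{i\mathbf p\cdot\mathbf r}\Big].
\tag{3.9}
$$

Insert this identity into a matrix element and use Eq. (3.7). The result is $1/r$ times a finite sum of matrix elements of the same form, in which $b$ is replaced by another smooth function and at most one $J_i$ acts on the vectors. After $N$ such steps,

$$
\big|\langle V_1|\,b\,e^{i\mathbf p\cdot\mathbf r}|V_2\rangle\big|\leq\text{const}\times r^{-N}\,\|V_1\|_N\,\|V_2\|_N .
\tag{3.10}
$$

The same bound holds with $t'b$ in place of $b$.

By (b) and (c), the norms of $\Delta$ are $O(1)$ and those of $t'\Phi$ are $O(\Gamma)$. The FSI part of Eq. (3.5) is therefore $O(\Gamma^{-2}r^{-N})=O(a^{-1}r^{-N})$. Multiplying by $re^{ar}$, taking the real part, and relabeling $N$ gives Eq. (3.3). Spin has entered only through $\mathbf J$, so the FSI terms cancel in the same way for each polarization state of beam and target.

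It is useful to average over $\mathbf r$. Let $g$ be a smooth real function with unit integral and compact support in the allowed directions, away from the origin. Then

$$
\hat F[g]\equiv\int d^3r\,a^3g(a\mathbf r)\,\hat F(\mathbf r)
=\frac1{2\pi^2a}\int d^3p\;\chi\,W(\mathbf p/a)\,\frac{G(\mathbf p)}{\mathbf p^2+a^2},
\tag{3.11}
$$

where $W(\mathbf l)=\int d^3s\,g(\mathbf s)\,s\,e^{s}\cos(\mathbf l\cdot\mathbf s)$ decreases rapidly. This weight is concentrated at momenta of order $a$, and Eq. (3.3) gives

$$
\hat F[g]=\bar F_{2n}+O\big((a/\Lambda)^N\big)\qquad\text{for every }N .
\tag{3.12}
$$

### C. Physical binding energy

Equation (3.12) is an asymptotic statement. With stronger assumptions one obtains an explicit rate at fixed $a$. In this subsection we take the pole form $S_d=R/t'^2$, for which $t'\Phi$ is proportional to the neutron current. We keep (a), and suppose that both $\Delta$ and $t'\Phi$ contain only partial waves $J\leq J_{\max}$ for $P^0\leq E_{\max}$. Their energy dependence remains arbitrary.

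Let $\mathbf e$ be a transverse unit vector. Define the angle $\phi_a$ by $\sin\phi_a=a/M$, and choose $\phi_a<\phi<\pi/4$. At fixed $x$ we use

$$
\hat F_\tau(x)=\frac{\displaystyle\int\frac{d^3p}{E}\,w\,t'F_{2d}}{\displaystyle\int\frac{d^3p}{E}\,w\,t'S_d},
\qquad
w=e^{-\tau E\cos\phi}\,e^{ir\,\mathbf p\cdot\mathbf e},\qquad r=\tau\sin\phi .
\tag{3.13}
$$

For this weight the angular integrals can be done exactly. The Appendix shows that

$$
\hat F_\tau(x)=\int_0^2d\alpha\,K_\tau(\alpha)\,F_{2n}\Big(\frac x{2-\alpha}\Big)+O\big(\tau^{2J_{\max}+2}\,e^{-\kappa\tau}\big),
\tag{3.14}
$$

$$
\kappa=M\Big[\sqrt{1-(1-x/2)^2\tan^2\phi}-\cos(\phi-\phi_a)\Big].
\tag{3.15}
$$

The kernel $K_\tau$ is known, positive, and normalized, and it tends to $\delta(\alpha-1)$ for large $\tau$. The second term contains all FSI. It decreases exponentially if

$$
(1-x/2)\tan\phi<\sin(\phi-\phi_a).
\tag{3.16}
$$

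For the physical value $\phi_a=0.0486$ and the choice $\phi=0.38$, this condition holds for all $x\geq0.38$. In that range $\hat F_\tau(x)\to F_{2n}(x)$, with no expansion in $a$ and no analytic continuation of the data. For any fixed $x>0$ the condition can be met at sufficiently small $a$.

## IV. EIKONAL LIMIT

### A. Coordinate-space amplitude

When the recoil momentum is small compared with the hadron momenta, the spectator can be frozen at a position $\mathbf r$ relative to the DIS vertex [17]. In this limit we can admit any number of hadrons, moving along rays with directions $\mathbf n_j$. We take an S-wave deuteron, neglect the variation of $\tilde x$ during the rescattering, and set $\chi=1$. The amplitude is

$$
A(\mathbf r)=\psi(r)\prod_j\big[1-\gamma_j(\mathbf r)\big]X,\qquad\langle X|X\rangle=\bar F_{2n}.
\tag{4.1}
$$

The vector $X$ describes the DIS products, and configurations with different directions are orthogonal. Each factor $1-\gamma_j$ is an operator of norm at most one on the spin and channel space.

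We denote the interaction range by $r_0$. The profile $\gamma_j$ vanishes at distances greater than $r_0$ from its ray. The wave function is $\psi=e^{-ar}/r$ for $r>r_0$, and is $O(1/r)$ inside. Beyond a finite formation length, the elastic part of $\gamma_j$ depends only on the modulus of the impact parameter. Its integral over the impact parameter is $\sigma_j(1-i\varepsilon_j)/2$, where $\sigma_j$ is the total cross section and $\varepsilon_j$ is real.

Write $\beta(\mathbf r)=A(\mathbf r)-Xe^{-ar}/r$, and let $B(\mathbf p)=\int d^3r\,e^{-i\mathbf p\cdot\mathbf r}\beta(\mathbf r)$. Then

$$
G(\mathbf p)=\Big\|X+\frac{\mathbf p^2+a^2}{4\pi}B(\mathbf p)\Big\|^2 .
\tag{4.2}
$$

Substitution into Eq. (3.2) gives, as an identity between distributions,

$$
\hat F(\mathbf r)-\bar F_{2n}=re^{ar}\,\mathrm{Re}\Big[\langle X|\beta(\mathbf r)+\beta(-\mathbf r)\rangle+\frac{a^2-\nabla^2}{4\pi}\int d^3r'\,\langle\beta(\mathbf r')|\beta(\mathbf r'+\mathbf r)\rangle\Big].
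\tag{4.3}
$$

### B. Slow baryons

Suppose that only one baryon rescatters, with mass $M_h\geq M$ and angle $\theta$ relative to the photon. Its plus momentum obeys

$$
M_h\sin\theta\leq E_h-|\mathbf p_h|\cos\theta\leq(1-x)M ,
\tag{4.4}
$$

so that $\sin\theta\leq1-x$.

For each configuration, $\beta$ is supported within a distance $r_0$ of the line along $\mathbf n$. The autocorrelation in Eq. (4.3) is then supported within $2r_0$ of that line. A transverse vector $\mathbf r$ lies at a distance of at least $r\cos\theta\geq r\sqrt{x(2-x)}$ from it. Both terms in Eq. (4.3) therefore vanish, and

$$
\hat F(\mathbf r)=\bar F_{2n}\qquad\text{for transverse }\mathbf r\text{ with }\;r>\frac{2r_0}{\sqrt{x(2-x)}}.
\tag{4.5}
$$

The same is true in a neighborhood of these vectors. The identity is exact for any binding energy and any interaction strength. For $r_0=2$ fm, the minimal separations are 9.2, 5.6, and 4.6 fm at $x=0.1$, 0.3, and 0.5.

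### C. Pions

Pions can be emitted sideways and are not covered by Eq. (4.5). To include them, we introduce the angular density of hadrons weighted with their cross sections,

$$
\Sigma(\mathbf n)=\sum_h\int d|\mathbf p_h|\;\sigma_h\,\frac{dN_h}{d|\mathbf p_h|\,d\Omega}.
\tag{4.6}
$$

We assume that the one-hadron densities are twice differentiable near the directions used, that the two-hadron angular density is bounded, and that the multiplicity has a finite second moment.

Consider the first term in Eq. (4.3) at $r\sim1/a$. The probability that two rays pass within $r_0$ of $\mathbf r$ is $O(r_0^4/r^4)$, so to this accuracy the hadrons contribute additively. For one hadron with impact parameter $\mathbf d$, the solid angle element is $d\Omega=(d^2d/r^2)[1+O(r_0^2/r^2)]$. The term linear in $\mathbf d$ in the expansion of the density drops out by azimuthal symmetry. Hence

$$
re^{ar}\,\mathrm{Re}\langle X|\beta(\mathbf r)\rangle=-\bar F_{2n}\Big[\frac{\Sigma(\hat{\mathbf r})}{2r^2}+O(r_0^4/r^4)\Big].
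\tag{4.7}
$$

For the second term, integrate $1/r$ over the tubes around the rays. A configuration $X_n$ with $n$ hadrons gives

$$
\|B(\mathbf p)\|\leq\int d^3r\,\|\beta\|\leq\text{const}\times r_0^2\,\big[1+n\,|\ln ar_0|\big]\,\|X_n\| .
\tag{4.8}
$$

By Eqs. (3.11) and (4.2), this term contributes $O(a^4\ln^2a)$ to $\hat F[g]$. Altogether,

$$
\frac{\hat F[g]}{\bar F_{2n}}=1-a^2\int d^3s\,g(\mathbf s)\,\frac{\Sigma(\hat{\mathbf s})+\Sigma(-\hat{\mathbf s})}{2s^2}+O\big((ar_0)^4\ln^2ar_0\big).
\tag{4.9}
$$

Now choose $g=g_1(s)\,g_2(\hat{\mathbf s})$ with $\int ds\,g_1(s)=0$. This is compatible with the normalization, which involves $\int ds\,s^2g_1$. The term of order $a^2$ then vanishes for every $\Sigma$. A single weight thus satisfies Eq. (3.12) and also reduces the error from general eikonal FSI to $O(a^4\ln^2a)$.

## V. ON-SHELL EXTRAPOLATION

### A. Rescattering logarithm

For comparison we now compute the error of the conventional procedure for slow-baryon FSI. We use the eikonal limit and the kinematics $\alpha=1$ recommended in Refs. [4, 5]. For momenta of order $a$, this amounts to $p_\parallel=0$ at leading order.

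The difference $B(\mathbf p)-B(0)$ is dominated by distances of order $1/a$ along the ray, where

$$
\int_0^\infty\frac{dz}{z}\,e^{-az}\big(e^{-i\mathbf p\cdot\mathbf n\,z}-1\big)=-\ln\big(1+i\,\mathbf p\cdot\mathbf n/a\big).
\tag{5.1}
$$

The finite width of the profile and the formation length give corrections of $O(a\ln a)$. The term proportional to $\varepsilon$ is odd in $\mathbf p\cdot\mathbf n$ and cancels in the azimuthal average. With $y=p_T^2$, Eq. (4.2) becomes

$$
\frac{G(y)}{\bar F_{2n}}=1+(y+a^2)\big[c+H(y)\big]+O(a^3\ln a),\qquad H(y)=\frac1{4\pi}\int dN_h\,\sigma_h\,h_\theta(y),
\tag{5.2}
$$

$$
h_\theta(y)=\frac12\int_0^{2\pi}\frac{d\varphi}{2\pi}\,\ln\Big(1+\frac{y\sin^2\theta\cos^2\varphi}{a^2}\Big)=\ln\frac{1+\sqrt{1+y\sin^2\theta/a^2}}{2}.
\tag{5.3}
$$

The constant $c$ comes from $B(0)$. The same logarithm follows from the rescattering integral of Ref. [5], which at low momenta reduces to the integral of the wave function over the plane of fixed $\mathbf p\cdot\mathbf n$.

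The function $h_\theta$ has a branch point at $t'=2a^2\cot^2\theta$, or $0.012$ GeV$^2$ for $\theta=30^\circ$. This is much closer to the pole than the second singularity of the two-pole wave function, at $0.14$ GeV$^2$. The logarithm is absent for $\theta=0$, the case tested numerically in Ref. [4].

### B. Polynomial fits

Interpolate $G$ by a polynomial of degree $n\geq1$ at nodes $y_0,\dots,y_n\geq0$ of order $a^2$, and evaluate it at $y=-a^2$. The constant and linear terms in Eq. (5.2) are reproduced exactly. Newton's remainder formula, applied to $(y+a^2)H(y)$, gives the leading error

$$
\frac{F_{\rm fit}}{\bar F_{2n}}-1=(-1)^n\,H[y_0,\dots,y_n]\,\prod_{i=0}^n(y_i+a^2).
\tag{5.4}
$$

The divided difference $H[y_0,\dots,y_n]$ equals $H^{(n)}/n!$ at an intermediate point. By the first form of Eq. (5.3), $H^{(n)}$ has the sign $(-1)^{n-1}$, unless all hadrons have $\theta=0$. The error (5.4) is therefore strictly negative, and of order $\sigma a^2$, for every degree and every choice of nodes.

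The same holds for weighted least-squares fits. By Cramer's rule and the Cauchy-Binet formula, such a fit is an average, with non-negative coefficients, of the interpolants through all subsets of $n+1$ nodes.

To indicate the size, take $\sigma=39$ mb [5] and $\theta=30^\circ$, so that $\sigma a^2/4\pi=1.7\%$. Equation (5.4) gives the following errors per slow nucleon:

| Nodes in $p_T$ (MeV) | Degree | Error |
|---|---|---|
| 0, 100 | 1 | $-0.4\%$ |
| 0, 70, 100 | 2 | $-0.1\%$ |
| 70, 150 | 1 | $-2.0\%$ |
| 70, 110, 150 | 2 | $-0.6\%$ |

The bias is thus small when very low momenta are covered, and reaches the percent level otherwise.

### C. General weights

No other linear procedure at $\alpha=1$ removes this error for all hadron distributions. Consider an estimate $\int d\mu(y)\,G(y)$, where $\mu$ is a finite signed measure on $y\geq0$ that is fixed in units of $a^2$ and whose modulus has a finite second moment. To eliminate the unknown $c$, we need $\int d\mu=1$ and $\int dm=0$, where $dm=(y+a^2)\,d\mu$.

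Suppose that $\int dm\,h_\theta$ vanished on an interval of angles. This integral is analytic in $\xi=\sin^2\theta$ for $\xi>0$, so it would vanish for all $\xi>0$. Since $2\xi\,\partial_\xi h_\theta=1-(1+\xi y/a^2)^{-1/2}$, we would have

$$
0=\int\frac{dm(y)}{\sqrt{y+\lambda}}=\int_0^\infty\frac{dz}{\sqrt{\pi z}}\,e^{-\lambda z}\int dm(y)\,e^{-zy}\qquad\text{for all }\lambda>0 .
\tag{5.5}
$$

Uniqueness of the Laplace transform, used twice, gives $m=0$, which contradicts $\int d\mu=1$. The integration over $p_\parallel$ in Eq. (3.2) is therefore essential for the cancellation.

## VI. NEUTRON STRUCTURE EXTRACTION

The sum rule is evaluated by summing tagged events with known weights. The only nuclear inputs to Eq. (3.2) are $a$ and $\Gamma$, as in pole extrapolation.

The factor $e^{ar}$ amplifies statistical fluctuations. Let $N_{\rm ev}$ be the number of tagged events in the bin, distributed at low momenta as $\Gamma^2/(\mathbf p^2+a^2)^2$. For $\chi\approx1$, the relative variance of $\hat F[g]$ is

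$$
\frac{a}{4\pi^4\Gamma^2N_{\rm ev}}\int d^3l\;W(\mathbf l)^2 .
\tag{6.1}
$$

It stays finite as $a\to0$, so the comparison with Sec. V is made at a statistical cost of the same order.

For a single transverse separation and the Gaussian window $\chi=\exp[-\ell^2(\mathbf p^2+a^2)/2]$, the relative variance at $r\gg\ell$ is $r\,e^{2ar-a^2\ell^2}/(4\pi^3\Gamma^2\ell^2N_{\rm ev})$. This window is the nonrelativistic form of Eq. (3.13), with $\ell^2=r/(M\tan\phi)$. For $r=8$ fm and $\ell=2$ fm, the relative error is about $3.7/\sqrt{N_{\rm ev}}$.

The method can be checked within the data. Slow-baryon FSI give a plateau in $r$, while pions add a term proportional to $1/r^2$. The latter is removed by combining two separations as $[r_2^2\hat F(r_2)-r_1^2\hat F(r_1)]/(r_2^2-r_1^2)$, which is the simplest limiting case of the choice of $g$ in Sec. IV C. With neutron tagging, the result can also be compared with the known proton structure function.

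## VII. SUMMARY AND OUTLOOK

We have shown that FSI in tagged DIS can be eliminated within the physical region of recoil momenta. The results are as follows:

- *Cancellation to all orders.* Under assumptions (a)–(c), the Fourier sum rule gives the neutron structure function up to terms smaller than any power of $a/\Lambda$, Eq. (3.12).
- *Physical binding energy.* With the pole wave function and finitely many partial waves, the FSI error decreases exponentially for $x\geq0.38$, Eq. (3.14).
- *Eikonal limit.* Slow-baryon FSI cancel exactly beyond a finite separation, Eq. (4.5). With pions included, the error is $O(a^4\ln^2a)$.
- *Extrapolation.* Polynomial fits at $\alpha=1$ have a negative bias of order $\sigma a^2$. No weight at $\alpha=1$ removes the error of this order for all hadron distributions.

Several questions remain open. We have not evaluated the prefactors in Eqs. (3.3) and (3.14), so these bounds do not yet give a numerical uncertainty for a specific experiment. Near $x=0.1$ the scale $M\delta<xM/2$ is no larger than $a$, and the expansion (3.12) is not expected to be accurate there. Recoil corrections to pion rescattering have not been controlled. Finally, the sum rule requires coverage down to zero recoil momentum and good resolution in all three components, which points to the EIC. A simulation including detector effects is needed to determine the best choice of weight.

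## APPENDIX: EXPONENTIAL WEIGHTS

Here we derive Eqs. (3.14) and (3.15).

**IA term.** In light-front variables $d^3p/E=d\alpha\,d^2p_T/\alpha$, and

$$
-t'=\frac2\alpha\,(p_T^2+a_T^2),\qquad E-\frac{M_d}2=\frac{p_T^2+a_T^2}{\alpha M_d},\qquad a_T^2=a^2+\frac{(1-\alpha)^2M_d^2}4 .
\tag{A1}
$$

Writing $1/(p_T^2+a_T^2)$ as an integral of exponentials makes the $\mathbf p_T$ integral Gaussian:

$$
-\int\frac{d^2p_T}{\alpha}\,w\,t'S_d=\frac{\pi R}{2}\,e^{-\tau M_d\cos\phi/2}\int_{\nu_0}^\infty\frac{d\nu}\nu\,e^{-\nu a_T^2-r^2/4\nu},\qquad\nu_0=\frac{\tau\cos\phi}{\alpha M_d}.
\tag{A2}
$$

This positive function of $\alpha$, normalized to unit integral, is $K_\tau$.

The exponent $\nu a_T^2+r^2/4\nu$ has its minimum $ar$ at $\alpha=1$ and $\nu=r/2a$. That point lies inside the integration region because $\phi>\phi_a$. Laplace's method then shows that $K_\tau$ has a width of order $\tau^{-1/2}$ around $\alpha=1$. It also shows that the denominator of Eq. (3.13) behaves as a nonzero constant times

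$$
\tau^{-1}\,e^{-\tau M_d\cos\phi/2-ar}=\tau^{-1}\,e^{-M\tau\cos(\phi-\phi_a)} .
\tag{A3}
$$

**FSI terms.** These are the matrix elements in Eq. (3.6), with $b\,e^{i\mathbf p\cdot\mathbf r}$ replaced by $w$. By the Wigner-Eckart theorem, only multipoles in $\hat{\mathbf k}$ of rank at most $2J_{\max}$ contribute. Since $t'$ is linear in $\mathbf k$ at fixed $P$ and $k=|\mathbf k|$, it suffices to bound the angular moments of $w$ up to order $2J_{\max}+1$.

Write $w=e^{-p\cdot\zeta}$, with $\zeta=\tau(\cos\phi,\,i\mathbf e\sin\phi)$ and $\zeta^2=\tau^2$. Define the complex rapidity $\eta=\eta'+i\eta''$, with $|\eta''|<\pi/2$, by

$$
\cosh\eta=u\cdot\zeta/\tau=u^0\cos\phi-i\,u_e\sin\phi,\qquad u_e=\mathbf u\cdot\mathbf e .
\tag{A4}
$$

In the rest frame of $P$ we have $w=e^{-E_k\tau\cosh\eta}\,e^{\hat{\mathbf k}\cdot\mathbf Z}$, where $E_k=\sqrt{M^2+k^2}$ and $\mathbf Z\cdot\mathbf Z=k^2\tau^2\sinh^2\eta$. The components of $\mathbf Z$ are $O(\tau)$ because $P^0\leq E_{\max}$.

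The angular moments of $e^{\hat{\mathbf k}\cdot\mathbf Z}$ are derivatives with respect to $\mathbf Z$ of $4\pi I(\mathbf Z\cdot\mathbf Z)$, where $I(z)=\sinh\sqrt z/\sqrt z$. The representation

$$
I^{(j)}(z)=\frac1{2\cdot4^j\,j!}\int_{-1}^1ds\,(1-s^2)^j\,e^{s\sqrt z}
\tag{A5}
$$

gives $|I^{(j)}(z)|\leq e^{|\mathrm{Re}\sqrt z|}$. The required moments of $w$ are therefore bounded by $O(\tau^{2J_{\max}+1})$ times

$$
\exp\big[-\tau\cos\eta''\,(E_k\cosh\eta'-k|\sinh\eta'|)\big]\leq e^{-M\tau\cos\eta''}.
\tag{A6}
$$

It remains to bound $\eta''$. Put $\varrho=|\sin\eta''|/\sin\phi$ and $C=\cosh\eta'$. Equation (A4) gives

$$
u^0=C\cos\eta''/\cos\phi,\qquad u_e^2=(C^2-1)\varrho^2 .
\tag{A7}
$$

If $\varrho\geq1$, then $(u^0)^2-u_e^2\leq1$, which would force $u_\parallel=0$ and contradict Eq. (2.9). So $\varrho<1$, and we may assume $\varrho>0$, since otherwise $\eta''=0$.

The normalization $u^2=1$ implies $1+u_e^2\leq2u^0u^+-(u^+)^2$. Inserting Eq. (A7) and maximizing over $C$, we obtain

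$$
1-\varrho^2+(u^+)^2\;\leq\;2Cu^+\frac{\cos\eta''}{\cos\phi}-C^2\varrho^2\;\leq\;\frac{(u^+)^2\,(1-\varrho^2\sin^2\phi)}{\varrho^2\cos^2\phi}.
\tag{A8}
$$

Subtracting $(u^+)^2$ and dividing by $1-\varrho^2$ gives $\varrho\cos\phi\leq u^+$. With Eq. (2.9), this means

$$
|\sin\eta''|<(1-x/2)\tan\phi .
\tag{A9}
$$

The vectors $\Delta$ and $t'\Phi$ have finite norms on $P^0\leq E_{\max}$, so Eqs. (A6) and (A9) bound all FSI terms. Dividing by Eq. (A3) yields Eqs. (3.14) and (3.15).

## References

[1] S. Tkachenko *et al.* (CLAS), Phys. Rev. C **89**, 045206 (2014).

[2] A. Jentsch, Z. Tu, and C. Weiss, Phys. Rev. C **104**, 065205 (2021), arXiv:2108.08314.

[3] G. F. Chew and F. E. Low, Phys. Rev. **113**, 1640 (1959).

[4] M. Sargsian and M. Strikman, Phys. Lett. B **639**, 223 (2006), arXiv:hep-ph/0511054.

[5] M. Strikman and C. Weiss, Phys. Rev. C **97**, 035209 (2018), arXiv:1706.02244.

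[6] W. Cosyn and M. M. Sargsian, Phys. Rev. C **93**, 055205 (2016), arXiv:1506.01067.

[7] W. Cosyn and C. Weiss, Phys. Rev. C **102**, 065204 (2020), arXiv:2006.03033.

[8] C. Ciofi degli Atti and L. P. Kaptari, Phys. Rev. C **83**, 044602 (2011).

[9] W. Cosyn and M. Sargsian, Int. J. Mod. Phys. E **26**, 1730004 (2017), arXiv:1704.06117.

[10] W. Cosyn and C. Weiss, arXiv:2603.23700 (2026).

[11] M. M. Sargsian, Int. J. Mod. Phys. E **10**, 405 (2001), Appendix B.

[12] D. Boer, L. Gamberg, B. Musch, and A. Prokudin, JHEP **10**, 021 (2011).

[13] M. A. Shifman, A. I. Vainshtein, and V. I. Zakharov, Nucl. Phys. B **147**, 385 (1979).

[14] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983), Sec. 7.7.

[15] E. T. Quinto, SIAM J. Math. Anal. **24**, 1215 (1993).

[16] B. D. Keister and W. N. Polyzou, Adv. Nucl. Phys. **20**, 225 (1991).

[17] R. J. Glauber, in *Lectures in Theoretical Physics*, Vol. 1 (Interscience, 1959), p. 315.
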